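\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bs}{\bar\sigma}
\newcommand{\ba}{\mathbf{a}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\sign}{sign}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Sharp conditions for the central limit theorem\\ in chains with infinite memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A chain with infinite memory on a finite alphabet has a unique stationary law when the
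variations $v_n$ of the logarithm of its kernel are square summable. The usual central limit
theorem has been known only under stronger conditions. We determine the exact rates of decay
of $v_n$ which guarantee Gaussian fluctuations.

The invariance principle with normalization $\sqrt n$ holds if $\sum v_n/\sqrt n<\infty$. For
every rate violating this condition, it fails for a binary chain with square summable
variations. When sums are normalized by their standard deviation, assumed at least of order
$\sqrt n$, it holds if $v_n=o(n^{-1/2})$, and this condition is also optimal. The positive
results are uniform in the initial past.
\end{abstract}

\section{Introduction}

A chain with infinite memory, or chain with complete connections, is a sequence of symbols
$(\xi_t)$ from a finite alphabet $A$ generated by the rule
\begin{equation}\label{eq:chain}
\Prob(\xi_t=a\mid \xi_{t-1},\xi_{t-2},\dots)=g(a,\xi_{t-1},\xi_{t-2},\dots),
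\end{equation}
where $g$ is positive and continuous. Its stationary laws are the $g$-measures
\cite{DF,Keane}. The strength of the memory is measured by the variation $v_n$, the largest
change of $\log g$ when its first $n$ arguments are kept fixed. We consider the sums
\[
S_n=\sum_{t=1}^n f(\xi_t,\xi_{t-1},\dots)
\]
of a centered observable $f$, and we ask how slowly $v_n$ may decay before the central limit
theorem is lost. In particular, does square summability, the standard condition for
uniqueness, suffice for the convergence in law of $S_n/\sqrt n$?

\textbf{Motivations from dynamics and information theory.}
Lebesgue measure, when it is preserved by a $C^1$ expanding map of the circle, is coded by a
$g$-measure, and $g$ is the inverse of the derivative. A polynomial decay of $v_n$
corresponds to a logarithmic modulus of continuity of this derivative. The question above
thus concerns the regularity needed for Gaussian fluctuations of Birkhoff sums. For
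$f=-\log g$, it concerns the fluctuations in the Shannon--McMillan theorem for a source with
memory.

\textbf{Relation to earlier uniqueness and limit theorems.}
Bramson and Kalikow \cite{BK} showed that there can be several $g$-measures. Johansson and
\"Oberg \cite{JO} proved uniqueness when $\sum v_n^2<\infty$, and the exponent $2$ cannot be
increased \cite{BHS}. Uniqueness was extended to $v_n=o(n^{-1/2})$ by Johansson, \"Oberg and
Pollicott \cite{JOP}, and to $\limsup\sqrt n\,v_n<2$ in \cite{BCJO}.

The central limit theorem is usually deduced from a rate of decay of correlations. For
summable variations, such rates are given in \cite{BFG,Pollicott}; see \cite{TK} for the
passage to the invariance principle. The closest work to ours is that of Gallesco and
Takahashi \cite{GT}. They obtain polynomial relaxation rates when $v_n=O(n^{-\alpha})$ with
$\alpha>1/2$, and an invariance principle in a part of this range. When $\sum v_n^2<\infty$
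and $f$ depends on finitely many symbols, one can also apply Ibragimov's theorem for uniformly
mixing sequences \cite{Ibragimov}. It gives a Gaussian limit for $S_n/\sigma_n$ if the standard
deviation $\sigma_n$ tends to infinity, but does not decide whether $\sigma_n$ is of order
$\sqrt n$. To our knowledge, no optimal condition was known for either normalization.

\textbf{Content of the paper.}
We find that the two normalizations have different thresholds. In the positive results, the
variations of $f$ satisfy the same condition as those of $\log g$.

For the normalization $\sqrt n$, the answer is the integral test
\begin{equation}\label{eq:test}
\sum_{n\ge1}\frac{v_n}{\sqrt n}<\infty .
\end{equation}
Under this condition, the invariance principle holds from every initial past
(Theorem~\ref{th:classical}). If $f$ has summable variations, the limiting variance vanishes
only for coboundaries (Proposition~\ref{pr:livsic}). Conversely, for every rate violating
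\eqref{eq:test}, we give a chain of Bramson--Kalikow type for which $S_n/\sqrt n$ is not tight
(Theorem~\ref{th:ex1}). Its variations are square summable, so the question above has a
negative answer.

For the normalization $\sigma_n$, the answer is $v_n=o(n^{-1/2})$. Under this condition, the
invariance principle holds as soon as $\liminf\sigma_n^2/n>0$ (Theorem~\ref{th:self}). For
every rate violating it, non-Gaussian limits occur (Theorem~\ref{th:ex2}).

As an illustration, take the rate $n^{-1/2}(\log n)^{-\beta}$. The usual theorem holds for
$\beta>1$. For $0<\beta\le1$, non-degenerate fluctuations are still Gaussian, but they can be
much larger than $\sqrt n$. For $\beta=0$, they need not be Gaussian.

The proofs use the block coupling of \cite{JOP}. We do not estimate the decay of
correlations. Instead we bound the effect of the past on the mean of a whole block by the
standard deviation of that block, multiplied by a $\chi^2$ distance. This gives a closed
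system of inequalities for means and variances.

\textbf{Outline of the paper.}
Section~\ref{sec:not} fixes the notations and Section~\ref{sec:coupling} presents the
coupling. The two invariance principles are proved in Sections~\ref{sec:self}
and~\ref{sec:classical}. Section~\ref{sec:optimal} contains the counterexamples. Standard
tools are collected in the appendices.

\section{Notations}\label{sec:not}

\paragraph{General notations.}
A past is an element $x=(x_0,x_1,\dots)$ of $\X=A^{\mathbb N}$, where $x_0$ is the most recent
symbol. We write $ax=(a,x_0,x_1,\dots)$ and $Tx=(x_1,x_2,\dots)$. For $h:\X\to\mathbb R$, we set
\[
\var_n h=\sup\{|h(x)-h(y)|:\ x_i=y_i \text{ for } 0\le i<n\}.
\]
The kernel $g:\X\to(0,1)$ is continuous and satisfies $\sum_a g(ax)=1$. Under $\Prob_x$, the
Markov chain $X_t=\xi_tX_{t-1}$ starts from $X_0=x$ and follows \eqref{eq:chain}. By
compactness it has an invariant probability $\mu$, and $\Prob_\mu$ is the law of the
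stationary chain.

The observable $f$ is continuous, with $\int f\,d\mu=0$. We define
\[
S_n=\sum_{t=1}^nf(X_t),\qquad \sigma_n^2=\E_\mu S_n^2,\qquad \bs_n=\max(\sigma_n,\sqrt n),
\]
and extend $S$ to real times by linear interpolation. Two quantities are taken uniformly in
the past,
\[
M_n=\max_{k\le n}\sup_x\big(\E_xS_k^2\big)^{1/2},\qquad
D_n=\max_{k\le n}\sup_{x,y}|\E_xS_k-\E_yS_k| .
\]
Since $f$ is centered, $|\E_xS_k|\le D_n$ for $k\le n$. The Markov property gives
$M_{2n}\le 2M_n$ and
\begin{equation}\label{eq:add}
|\sigma_{k+l}^2-\sigma_k^2-\sigma_l^2|=2\big|\E_\mu[S_k\,\E_{X_k}S_l]\big|\le 2\sigma_kD_l .
\end{equation}
We denote by $W$ a standard Brownian motion. Processes converge in law in $C[0,1]$.
Constants $C$ may depend on $g$ and $f$, and may change from line to line.

\paragraph{Assumptions.}
We put $v_n=\var_n\log g$ and $w_n=\var_nf$. In Sections~\ref{sec:coupling}--\ref{sec:classical}
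we always assume
\begin{equation}\label{as:1}
v_n+w_n=o(n^{-1/2}).
\end{equation}
In Section~\ref{sec:classical} we use the condition
\begin{equation}\label{as:2}
\sum_{n\ge1}\frac{v_n+w_n}{\sqrt n}<\infty .
\end{equation}
Variations are nonincreasing. Hence \eqref{as:2} is equivalent to
$\sum_j2^{j/2}(v_{2^j}+w_{2^j})<\infty$, and it implies \eqref{as:1}. Square summability of the
variations also implies \eqref{as:1}.

\section{The block coupling}\label{sec:coupling}

Our first purpose is to compare two chains with different pasts. We couple them on blocks
whose length doubles after each success, as in \cite{JOP}.

\subsection{Estimates on one block}

We say that $x$ and $y$ are \emph{$j$-close} if $x_i=y_i$ for $0\le i<2^j-1$. Any two pasts are
$0$-close. For $j\ge0$ and $m=2^j$, we define
\[
\theta_j=\Big(\big(1+(e^{v_m}-1)^2\big)^m-1\Big)^{1/2},\qquad
\tau_j=\min\Big(\frac{\theta_j}2,\ 1-(\min g)^m\Big).
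\]
Then $\tau_j<1$ and, by \eqref{as:1}, $\theta_j\le C2^{j/2}v_{2^j}\to0$. For a word
$\ba\in A^m$, let $p_x(\ba)=\Prob_x((\xi_1,\dots,\xi_m)=\ba)$.

\begin{lemma}[One block]\label{lm:block}
Let $x,y$ be $j$-close and $m=2^j$. Then $\sum_{\ba}\min(p_x(\ba),p_y(\ba))\ge1-\tau_j$, and
\begin{equation}\label{eq:block}
|\E_xS_k-\E_yS_k|\le\rho_j:=\theta_jM_m+m\,w_m\qquad\text{for } k\le m .
\end{equation}
\end{lemma}

\begin{proof}
Let $x',y'$ be obtained by appending the same word to $x$ and $y$. Then $ax'$ and $ay'$ agree
on their first $m$ coordinates, so that
\[
\sum_a\frac{g(ay')^2}{g(ax')}=1+\sum_ag(ax')\Big(\frac{g(ay')}{g(ax')}-1\Big)^2
\le1+(e^{v_m}-1)^2 .
\]
Summing over the symbols of $\ba$, from the last to the first, we find
\begin{equation}\label{eq:chi}
\sum_{\ba}p_x(\ba)\Big(\frac{p_y(\ba)}{p_x(\ba)}-1\Big)^2\le\theta_j^2 .
\end{equation}
The total variation distance is therefore at most $\theta_j/2$. Since both laws give every
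word a mass at least $(\min g)^m$, the first claim follows.

Write $S_k(\ba,x)$ for the value of $S_k$ when $\ba$ follows $x$. We have
\[
\E_xS_k-\E_yS_k=\sum_{\ba}(p_x-p_y)(\ba)\,S_k(\ba,x)
+\sum_{\ba}p_y(\ba)\big(S_k(\ba,x)-S_k(\ba,y)\big).
\]
In absolute value, the first sum is at most $\theta_jM_m$ by \eqref{eq:chi} and the
Cauchy--Schwarz inequality, and the second is at most $mw_m$.
\end{proof}

\subsection{Construction and loss of memory}

The state of the coupling is a pair of pasts and a level $j$ such that the pasts are
$j$-close. Unless stated otherwise, it starts at level $0$. At level $j$, we append to each
past a word of length $2^j$, with laws $p_x$ and $p_y$. By Lemma~\ref{lm:block}, this can be
done together with an event of \emph{success}, of probability exactly $1-\tau_j$, on which the
two words are equal. After a success the pasts are $(j+1)$-close and we move to level $j+1$.
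Otherwise we return to level $0$.

Given the history at the start of a block, each word has the correct law. The two chains
$X,X'$ thus have laws $\Prob_x,\Prob_y$. We denote their sums by $S,S'$.

The successive levels form a Markov chain. For $j\le J$, the number of visits to $j$, up to
and including the first visit to $J$, is geometric with mean
\begin{equation}\label{eq:G}
G_{j,J}=\prod_{i=j}^{J-1}(1-\tau_i)^{-1}\le C\,2^{(J-j)/12}.
\end{equation}
The bound holds because $\tau_i<1$ and $\tau_i\to0$. If $\mathsf t_J$ is the time at which the
first block of level $J$ starts, we deduce
\begin{equation}\label{eq:time}
\E\,\mathsf t_J=\sum_{j<J}2^jG_{j,J}\le C2^J .
\end{equation}

\begin{lemma}[Loss of memory]\label{lm:forget}
For each $\eps\in(0,1)$, the probability that the two chains produce the same symbols at all
times in $(\eps n,n]$ tends to $1$ as $n\to\infty$, uniformly in $x$ and $y$.
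\end{lemma}

\begin{proof}
Fix an integer $L$ and put $J=\lfloor\log_2n\rfloor-L$. By \eqref{eq:time},
$\Prob(\mathsf t_J>\eps n)\le C2^{-L}/\eps$. The $L+2$ blocks that follow time $\mathsf t_J$ all
succeed with probability $\prod_{i=J}^{J+L+1}(1-\tau_i)$, which tends to $1$. In that case
their total length exceeds $n$. We let $n\to\infty$, then $L\to\infty$.
\end{proof}

In particular we recover, as in \cite{JOP}, that $\mu$ is unique and that the law of $X_n$
converges weakly to $\mu$ from every initial past.

\subsection{Effect of the past on the mean}

The next bound adds up errors per block, each divided by the probability of an uninterrupted
series of successes. An estimate of this form, with a single block length and a Doeblin
constant, is used in \cite[Section 5]{DPQSZ} to compare a renewal equation with its
finite-memory truncation.

\begin{lemma}[Oscillation of the mean]\label{lm:mean}
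For all $J\ge0$,
\begin{equation}\label{eq:mean}
D_{2^J}\le\sum_{j=0}^JG_{j,J}\big(\theta_jM_{2^j}+2^jw_{2^j}\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $k\le2^J$. We split $S_k-S'_k$ according to the blocks which start before time $k$, the
last one being cut at time $k$. The level $j$ of a block and its length after cutting are
known when it starts. By \eqref{eq:block}, its contribution has conditional mean at most
$\rho_j$ in absolute value.

A block of level $J$ lasts at least $k$ steps, so no block after the first one of level $J$
contributes. The expected number of contributing blocks of level $j$ is therefore at most
$G_{j,J}$.
\end{proof}

\section{Gaussian fluctuations for variations $o(n^{-1/2})$}\label{sec:self}

\subsection{Idea and main result}

Inequality \eqref{eq:mean} says that the past shifts the mean of a long sum by a small
fraction of its typical size. We are going to show that the past also has a negligible effect
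on the second moment. Any limit of the rescaled sums is then a continuous martingale with
deterministic quadratic variation.

\begin{theorem}[Invariance principle with normalization $\sigma_n$]\label{th:self}
Assume \eqref{as:1} and $\liminf\sigma_n^2/n>0$. Then $\sigma_n^2/n$ is slowly varying and
\[
\big(S_{nt}/\sigma_n\big)_{0\le t\le1}\longrightarrow W\qquad\text{in law}.
\]
The convergence holds under $\Prob_\mu$, and under $\Prob_{x^{(n)}}$ for every sequence of
initial pasts $x^{(n)}$.
\end{theorem}

\subsection{Uniform moment estimates}

The small parameter at scale $2^J$ is
\[
e_J=\sum_{j=0}^J2^{-(J-j)/4}\big(\theta_j+2^{j/2}w_{2^j}\big).
\]
It tends to $0$ under \eqref{as:1}, and it is summable under \eqref{as:2}.

\begin{proposition}[Moments]\label{pr:moments}
Under \eqref{as:1}, we have
\begin{gather}
D_{2^J}\le Ce_J\,\bs_{2^J},\qquad D_n=o(\bs_n),\label{eq:m1}\\
\max_{k\le n}\sup_x\Big|\E_xS_k^2-\frac kn\sigma_n^2\Big|=o(\bs_n^2),\label{eq:m2}\\
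\sup_x\E_xS_k^4\le C\,(k/n)^{4/3}\,\bs_n^4\qquad\text{for } 1\le k\le n.\label{eq:m4}
\end{gather}
\end{proposition}

\begin{proof}
We first prove these bounds with $\bs_n$ replaced by the majorant
\[
B_n=\max\Big(\sqrt n,\ \max_{1\le m\le n}(n/m)^{1/3}M_m\Big).
\]
From the definition and $M_{2n}\le2M_n$, it satisfies
\begin{equation}\label{eq:B}
M_m\le B_m\le(m/n)^{1/3}B_n\quad\text{for } m\le n,\qquad B_{2n}\le3B_n .
\end{equation}

\emph{First step. First and fourth moments.}
We have $\theta_jM_{2^j}+2^jw_{2^j}\le(\theta_j+2^{j/2}w_{2^j})B_{2^j}$. Inserting \eqref{eq:G}
and \eqref{eq:B} in \eqref{eq:mean} gives $D_{2^J}\le Ce_JB_{2^J}$. Since $D$ and $B$ are
nondecreasing and $B_{2n}\le3B_n$, it follows that $D_n=o(B_n)$.

Lemma~\ref{lm:max}, with $\lambda=2M_k$, gives
\begin{equation}\label{eq:four}
\sup_x\E_xS_k^4\le C(M_k+\|f\|_\infty)^4\le CB_k^4\le C(k/n)^{4/3}B_n^4 .
\end{equation}

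\emph{Second step. The second moment forgets the past.}
Fix $\eps\in(0,1/4)$ and put $r=\lceil2\eps n\rceil$. Let $\Omega$ be the event of
Lemma~\ref{lm:forget}. On $\Omega$, the pasts $X_t$ and $X'_t$ agree on their first
$\lceil\eps n\rceil$ coordinates for $r<t\le n$. Outside $\Omega$, we use H\"older's inequality
and \eqref{eq:four}. For all $k\le n$, we obtain
\[
\|S_k-S'_k\|_{L^2}\le2M_r+n\,w_{\lceil\eps n\rceil}+C\,\Prob(\Omega^c)^{1/4}B_n .
\]
The first term is at most $2(r/n)^{1/3}B_n$. The second is $o(\sqrt n)$ and the third is
$o(B_n)$. Since $\eps$ is arbitrary,
\[
\max_{k\le n}\sup_{x,y}\big|(\E_xS_k^2)^{1/2}-(\E_yS_k^2)^{1/2}\big|=o(B_n).
\]
As $\sigma_k^2=\int\E_yS_k^2\,d\mu(y)$, this yields
$\max_{k\le n}\sup_x|\E_xS_k^2-\sigma_k^2|=o(B_n^2)$.

\emph{Third step. The variance is almost linear.}
Fix an integer $q$ and put $l=\lfloor n/q\rfloor$. For $n\ge q$ and $k\le n$, we write
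$k=i_kl+r_k$ with $0\le r_k<l$ and $i_k\le2q$. By \eqref{eq:add} and the first step,
\[
\sigma_k^2=i_k\sigma_l^2+\sigma_{r_k}^2+o(B_n^2),
\]
uniformly in $k$. Moreover $|i_k-(k/n)i_n|\le1$, and $\sigma_l^2$ and $\sigma_{r_k}^2$ are at
most $q^{-2/3}B_n^2$. Hence $|\sigma_k^2-(k/n)\sigma_n^2|\le3q^{-2/3}B_n^2+o(B_n^2)$. Letting
$q\to\infty$ and using the second step, we conclude that
\begin{equation}\label{eq:linear}
\max_{k\le n}\sup_x\Big|\E_xS_k^2-\frac kn\sigma_n^2\Big|=o(B_n^2).
\end{equation}

\emph{Fourth step. Comparison of $B_n$ and $\bs_n$.}
Let $n$ be a power of $2$. By \eqref{eq:linear}, $M_m\le(m/n)^{1/2}\sigma_n+o(B_n)$ uniformly in
$m\le n$. We separate $m\le n/2$ from $m>n/2$ in the definition of $B_n$, and find
\[
B_n\le\max\big(2^{1/3}B_{n/2},\ \bs_n+o(B_n)\big),\qquad
\bs_{n/2}\le2^{-1/2}\bs_n+o(B_n).
\]
For $n$ large, it follows that
\[
\text{either}\quad B_n\le2\bs_n,\qquad\text{or}\quad B_n\le2^{1/3}B_{n/2}.
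\]
The second alternative cannot hold for all large $n$, because $B_n\ge\sqrt n$. Thus the first
one holds infinitely often.

The first alternative also propagates. Indeed, if $B_{n/2}\le2\bs_{n/2}$ and
$B_n\le2^{1/3}B_{n/2}$, then $B_n\le2^{5/6}\bs_n+o(B_n)$, which gives $B_n\le2\bs_n$ for $n$
large. Therefore $B_n\le2\bs_n$ for all large powers of $2$.

Finally, let $N/2<n\le N$ with $N$ a large power of $2$. By \eqref{eq:linear},
$\bs_n^2\ge\bs_N^2/2-o(\bs_N^2)$, so that $B_n\le B_N\le2\bs_N\le4\bs_n$. Thus $B_n\le C\bs_n$ for
all $n$, and the proposition follows.
\end{proof}

\subsection{Identification of the limit}

\begin{proposition}[Brownian approximation]\label{pr:brown}
Assume \eqref{as:1}, and let $x^{(n)}$ be any sequence of pasts. Along every subsequence on
which $\sigma_n/\bs_n$ has a limit $s$, the process $Y_n(t)=S_{nt}/\bs_n$ converges in law to
$sW$ under $\Prob_{x^{(n)}}$.
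\end{proposition}

\begin{proof}
The Markov property and \eqref{eq:m4} give $\E|Y_n(t)-Y_n(r)|^4\le C|t-r|^{4/3}$ for
$r,t\in n^{-1}\mathbb Z\cap[0,1]$. By linear interpolation, this extends to all $r,t\in[0,1]$.
The sequence $(Y_n)$ is therefore tight. Let $Y$ be a limit point.

Fix $r<t$, and let $\Phi$ be a bounded continuous function of the path on $[0,r]$. The
increment $Y_n(t)-Y_n(r)$ differs from $(S_{\lceil nt\rceil}-S_{\lceil nr\rceil})/\bs_n$ by
$O(n^{-1/2})$. We condition on the history at time $\lceil nr\rceil$ and apply \eqref{eq:m1}
and \eqref{eq:m2}. This gives
\[
\E\big[\Phi(Y_n)\,(Y_n(t)-Y_n(r))\big]\to0,\qquad
\E\big[\Phi(Y_n)\,\big((Y_n(t)-Y_n(r))^2-s^2(t-r)\big)\big]\to0 .
\]
The bound on fourth moments allows us to pass to the limit. Hence $Y(t)$ and $Y(t)^2-s^2t$ are
continuous martingales starting from $0$. By L\'evy's characterization, $Y$ has the law of
$sW$.
\end{proof}

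\begin{proof}[Proof of Theorem~\ref{th:self}]
By assumption, $\sigma_n/\bs_n$ stays in a compact subset of $(0,1]$. Every subsequence thus has
a further subsequence on which Proposition~\ref{pr:brown} applies with $s>0$, and there
$S_{nt}/\sigma_n$ converges to $W$. The statement under $\Prob_\mu$ follows by integrating in
$x$. Integrating \eqref{eq:m2} gives $\sigma^2_{\lfloor tn\rfloor}/\sigma_n^2\to t$ for
$0<t\le1$, which is the slow variation.
\end{proof}

\section{The integral test and the normalization $\sqrt n$}\label{sec:classical}

\subsection{Convergence of the variance}

It remains to determine the size of $\sigma_n$. We compare consecutive dyadic scales, a
classical device for stationary sequences; see \cite{PU}.

\begin{theorem}[Invariance principle with normalization $\sqrt n$]\label{th:classical}
Assume \eqref{as:2}. Then $\sigma_n^2/n$ has a finite limit $\sigma^2\ge0$, and
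\[
\big(S_{nt}/\sqrt n\big)_{0\le t\le1}\longrightarrow\sigma W\qquad\text{in law}.
\]
The convergence holds under $\Prob_\mu$, and under $\Prob_{x^{(n)}}$ for every sequence of
initial pasts $x^{(n)}$.
\end{theorem}

\begin{proof}
Put $z_J=2^{-J/2}\sigma_{2^J}$ and $d_J=2^{-J/2}D_{2^J}$. By \eqref{eq:add},
$|z_{J+1}^2-z_J^2|\le z_Jd_J$. Together with \eqref{eq:m1}, this gives
\begin{equation}\label{eq:z}
|z_{J+1}-z_J|\le d_J\le Ce_J\max(1,z_J).
\end{equation}
Since $\sum e_J<\infty$, the sequence $\max(1,z_J)$ is bounded by a convergent product. Then
$\sum d_J<\infty$, and $z_J$ has a finite limit $\sigma$.

We integrate \eqref{eq:m2} with $n=2^J$ and $2^{J-1}<k\le2^J$, and obtain
$\sigma_k^2/k\to\sigma^2$. Hence $\bs_n/\sqrt n\to\max(1,\sigma)$, and
Proposition~\ref{pr:brown} concludes the proof.
\end{proof}

\begin{remark}
The bound $\sum d_J<\infty$ is the Maxwell--Woodroofe condition \cite{MW,PU}, here in the
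uniform norm. Other results known under that condition therefore apply, for instance the law
of the iterated logarithm of \cite{Cuny}.
\end{remark}

\begin{corollary}[Fluctuations of the information]
Assume \eqref{eq:test}. Let $I_n$ be minus the logarithm of the stationary probability of the
observed word $(\xi_1,\dots,\xi_n)$, and let $h=-\int\log g\,d\mu$ be the entropy. Then
$(I_n-nh)/\sqrt n$ converges in law to a centered, possibly degenerate, Gaussian variable.
\end{corollary}

\begin{proof}
For a word $\ba$ of length $n$, $|\log p_x(\ba)-\log p_y(\ba)|\le v_1+\dots+v_n=o(\sqrt n)$.
Since the stationary probability of $\ba$ is $\int p_y(\ba)\,d\mu(y)$, we have
$I_n=-\sum_{t\le n}\log g(X_t)+o(\sqrt n)$ uniformly. We apply Theorem~\ref{th:classical} to
$f=-\log g-h$.
\end{proof}

\subsection{Positivity of the variance}

The usual criterion for non-degeneracy remains valid under the integral test.

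\begin{proposition}[Coboundaries]\label{pr:livsic}
Assume \eqref{eq:test} and $\sum w_n<\infty$. Then $\sigma=0$ if and only if $f=u\circ T-u$ for
a continuous function $u$.
\end{proposition}

\begin{proof}
If $f=u\circ T-u$, then $S_n=u(X_0)-u(X_n)$ is bounded. We prove the converse. Since
$\sum\theta_j<\infty$, the numbers $G_{j,J}$ are bounded. As $\sum2^jw_{2^j}<\infty$,
Lemma~\ref{lm:mean} gives, for every $\eps>0$,
\begin{equation}\label{eq:Dsum}
D_{2^J}\le C+C\sum_{j\le J}\theta_jM_{2^j}\le C_\eps+\eps M_{2^J}.
\end{equation}

\emph{First step. Comparison of $M_n$ and $\sigma_n$.}
By \eqref{eq:time} and $\sum\tau_j<\infty$, there is a time $L$, independent of $x$ and $y$,
after which the two chains always produce the same symbols, with probability at least $7/8$.
On this event,
\[
\sup_k|S_k-S'_k|\le K:=2L\|f\|_\infty+\sum_{i\ge1}w_i .
\]
Put $\sigma_n^*=\max_{k\le n}\sigma_k$. For each $k\le n$, Chebyshev's inequality provides a
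past $y$ with $\Prob_y(|S_k|>3\sigma_n^*)\le1/9$. Therefore
$\Prob_x(|S_k|>3\sigma_n^*+K)\le1/4$ for all $x$, and Lemma~\ref{lm:max} gives
$M_n\le C(\sigma_n^*+1)$.

By \eqref{eq:add}, $(\sigma_n^*)^2\le\sigma_n^2+2M_nD_n$. We write $s_J=\sigma_{2^J}$, use
\eqref{eq:Dsum} with $\eps$ small, and conclude that
\[
M_{2^J}\le C(s_J+1).
\]

\emph{Second step. If $(s_J)$ is unbounded, then $\sigma>0$.}
By \eqref{eq:Dsum} and the first step, $D_{2^J}\le s_J/10$ whenever $s_J$ exceeds some constant.
By \eqref{eq:z}, we then have $s_{J+1}\ge\sqrt2\,(s_J-D_{2^J})\ge\frac65s_J$. If $(s_J)$ is
unbounded, these inequalities thus hold for all large $J$.

For such $J$ and all $j\le J$, we get $M_{2^j}\le C(5/6)^{J-j}s_J$, and \eqref{eq:Dsum} gives
\[
\frac{D_{2^J}}{s_J}\le C(5/6)^J+C\sum_{j\le J}\theta_j(5/6)^{J-j}.
\]
This is summable in $J$. Since $z_{J+1}\ge z_J(1-D_{2^J}/s_J)$, the limit $\sigma$ is positive.

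\emph{Third step. Construction of $u$.}
Assume $\sigma=0$. By the previous steps, $M_n$ is bounded, and so are $D_n$ and the functions
$u_n(x)=\E_xS_n$. For $j$-close pasts, we start the coupling at level $j$ and follow it until
its first failure. This gives
\[
|u_n(x)-u_n(y)|\le\sum_{i\ge j}\big(\rho_i+\tau_i\sup_kD_k\big),
\]
which tends to $0$ as $j\to\infty$. The family $(u_n)$ is therefore equicontinuous.

Let $u$ be a uniform limit point of its Ces\`aro means. From
$u_{n+1}(x)=\E_x[f(X_1)+u_n(X_1)]$ we get $u(x)=\E_x[f(X_1)+u(X_1)]$. Under $\Prob_\mu$, the
process $S_n+u(X_n)-u(X_0)$ is then a martingale with stationary increments. It is bounded in
$L^2$, so its increments vanish. Thus $f=u\circ T-u$ holds $\mu$-almost everywhere, and
everywhere since $\mu$ has full support.
\end{proof}

\section{Optimality of the two conditions}\label{sec:optimal}

Throughout this section, $(\bar v_n)_{n\ge1}$ is a positive nonincreasing sequence. In both
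examples $f$ depends on a single symbol, so the failure is caused by the kernel alone.

\subsection{A binary chain with superlinear variance}

\begin{theorem}[Necessity of the integral test]\label{th:ex1}
Assume $\sum\bar v_n/\sqrt n=\infty$. There is a kernel on $A=\{-1,1\}$, with $v_n\le\bar v_n$
for all $n\ge1$ and $\sum v_n^2<\infty$, such that for $f(x)=x_0$
\[
\sigma_n^2/n\to\infty,\qquad\text{and}\qquad
\Prob_\mu\big(|S_n|\le K\sqrt n\big)\to0\quad\text{for every }K .
\]
\end{theorem}

\begin{proof}
\emph{First step. The kernel.}
For $j\ge1$, put
\[
\eta_j=\min(1,2^{j/2}\bar v_{2^j}),\qquad H_j=1+\eta_1+\dots+\eta_j,\qquad
t_j=2^{-j/2}\eta_j/H_j .
\]
The sequence $(t_j)$ decreases to $0$, and $t_j\le\bar v_{2^j}$. By Cauchy condensation,
$\sum\eta_j=\infty$. The Abel--Dini theorem then gives
\[
\sum_j2^{j/2}t_j=\sum_j\frac{\eta_j}{H_j}=\infty,\qquad
\sum_j2^jt_j^2\le\sum_j\frac{\eta_j}{H_j^2}<\infty .
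\]
We set $\eps_j=(t_j-t_{j+1})/4$ and $m_j=2^j-1$. Since
$\sum_j2^{j/2}t_j\le16\sum_i2^{i/2}\eps_i$, we have
\begin{equation}\label{eq:div}
\sum_j\eps_j\sqrt{m_j}=\infty .
\end{equation}
As in \cite{BK}, the kernel is a mixture of majority rules,
\[
g(ax)=\frac{1+a\,b(x)}2,\qquad b(x)=\sum_{j\ge1}\eps_j\sign(x_0+\dots+x_{m_j-1}).
\]
We have $|b|\le1/2$. For $2^{j-1}\le n<2^j$, it follows that
$v_n\le4\sum_{i\ge j}\eps_i=t_j\le\bar v_n$. Hence $\sum v_n^2<\infty$ and \eqref{as:1} holds.
The unique measure $\mu$ is invariant under $x\mapsto-x$, so odd functions are centered.

\emph{Second step. Positive correlations.}
The function $b$ is nondecreasing in each coordinate. The chain can thus be realized as a
nondecreasing function of the initial past and of independent uniform variables. In
particular, $u_k(x)=\E_xS_k$ is nondecreasing.

By Harris' inequality, nondecreasing functions of finitely many symbols are nonnegatively
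correlated under $\Prob_x$. The law of $X_n$ converges to $\mu$, so the same holds for the
stationary chain.

\emph{Third step. Lower bound on the variance.}
Let $b_t=b(X_{t-1})$, which is the conditional mean of $\xi_t$. We write
\[
\sigma_n^2=\sum_{t=1}^n\E_\mu[S_n(\xi_t-b_t)]+\sum_{t=1}^n\E_\mu[S_nb_t].
\]
Given the history at time $t$, the mean of $S_n$ is $S_{t-1}+\xi_t+u_{n-t}(X_t)$. Since
$u_{n-t}$ is nondecreasing, each term of the first sum is at least $\E_\mu(1-b_t^2)\ge3/4$.

For the second sum, put $V=\xi_{t-1}+\dots+\xi_{t-m_j}$. The second step gives
$\E_\mu[S_n\sign V]\ge0$. When $m_j<t\le n$, the difference $S_n-V$ is a sum of symbols, so
that
\[
\E_\mu[S_n\sign V]\ge\E_\mu[V\sign V]=\E_\mu|S_{m_j}| .
\]
Altogether,
\begin{equation}\label{eq:lower}
\frac{\sigma_n^2}n\ge\frac34+\frac12\sum_{j:\,m_j\le n/2}\eps_j\,\E_\mu|S_{m_j}| .
\end{equation}

In particular Theorem~\ref{th:self} applies, and $S_n/\sigma_n$ converges to a standard
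Gaussian variable. Hence $\E_\mu|S_m|\ge c\sqrt m$ for some $c>0$ and all large $m$. By
\eqref{eq:div} and \eqref{eq:lower}, $\sigma_n^2/n\to\infty$. The last claim follows from the
Gaussian limit.
\end{proof}

\subsection{A chain with non-Gaussian fluctuations}

\begin{theorem}[Necessity of the rate $o(n^{-1/2})$]\label{th:ex2}
Assume $\limsup\sqrt n\,\bar v_n>0$. There is a kernel on four letters, with $v_n\le\bar v_n$
for all $n\ge1$ and a unique $g$-measure, and a centered function $f$ of one symbol, such that
$3n/4\le\sigma_n^2\le2n$ and $S_n/\sigma_n$ converges along a subsequence to a law which is not
Gaussian.
\end{theorem}

\begin{proof}
\emph{First step. The kernel.}
By monotonicity of $\bar v$, we can choose $c_0>0$ and odd integers $m_j$ such that
\[
m_{j+1}\ge4m_j,\qquad m_{j+1}/m_j\to\infty,\qquad\sqrt{m_j}\,\bar v_{2m_j}\ge c_0 .
\]
Put $\kappa=\min(c_0/16,1/8)$ and $\eps_j=\kappa/\sqrt{m_j}$, so that
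$\sum_{i\ge j}\eps_i\le2\eps_j$.

A symbol is a pair of signs $(\zeta_t,\chi_t)$. Given the past, the two signs are
independent, $\zeta_t$ is uniform, and $\chi_t$ has mean
\[
b_t=\sum_j\eps_j\big(F_j(t)-F_j(t-m_j)\big),\qquad
F_j(t)=\sign(\zeta_{t-1}+\dots+\zeta_{t-m_j}).
\]
We have $|b_t|\le1/2$. If $j$ is the first index with $2m_j\ge n$, then
\[
v_n\le8\sum_{i\ge j}\eps_i\le16\eps_j\le\bar v_{2m_j}\le\bar v_n .
\]
Under any stationary law, the $\zeta_t$ are independent and uniform. Given all of them, the
$\chi_t$ are independent with means $b_t$. The stationary law is therefore unique. We take
$S_n=\chi_1+\dots+\chi_n$.

\emph{Second step. The conditional mean.}
Let $R_n=b_1+\dots+b_n$, which is centered by symmetry. The $j$-th term of $b_t$ telescopes, so
its contribution $R_n^{(j)}$ satisfies $|R_n^{(j)}|\le2\eps_j\min(n,m_j)$. Summing over $j$, we
find
\[
|R_n|\le8\kappa\sqrt n,\qquad\text{and}\qquad R_{m_j}=R_{m_j}^{(j)}+o(\sqrt{m_j}).
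\]
With $\alpha=1-\E b_1^2\in[3/4,1]$, we have $\sigma_n^2=\alpha n+\E R_n^2$. This proves the
bounds on $\sigma_n^2$.

Now take $m=m_j$ and $Z=\zeta_0+\dots+\zeta_{m-1}$. H\"older's inequality and $\E Z^4\le3m^2$
give $\E|Z|\ge\sqrt{m/3}$. For $1\le t\le m$, exactly $t$ terms of $Z$ occur in $F_j(t)$ and none
in $F_j(t-m)$. Therefore
\[
\E\big[R_m^{(j)}Z\big]=\eps_j\sum_{t=1}^mt\,\frac{\E|Z|}m\ge\frac{\kappa m}{2\sqrt3},
\qquad\text{so that}\qquad\E\big(R_m^{(j)}\big)^2\ge\frac{\kappa^2m}{12}.
\]
Along a subsequence of $(m_j)$, the variable $R_n/\sqrt n$ thus converges in law to a centered
variable $R$ with $|R|\le8\kappa$ and $\E R^2>0$.

\emph{Third step. The limit.}
By the ergodic theorem, $n^{-1}\sum_{t\le n}(1-b_t^2)\to\alpha$ almost surely. Lindeberg's
theorem, applied conditionally on $(\zeta_t)$, shows that along our subsequence
\[
S_n/\sqrt n\longrightarrow\sqrt\alpha\,N+R\qquad\text{in law},
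\]
where $N$ is standard Gaussian and independent of $R$. Also
$\sigma_n^2/n\to\alpha+\E R^2$.

The limit has variance larger than $\alpha$. On the other hand, its absolute value exceeds
$r>8\kappa$ with probability at most $2\exp(-(r-8\kappa)^2/(2\alpha))$. It is therefore not
Gaussian.
\end{proof}

\section{Conclusion and discussions}

Theorems~\ref{th:classical} and~\ref{th:ex1} characterize the rates which guarantee the central
limit theorem with normalization $\sqrt n$. Theorems~\ref{th:self} and~\ref{th:ex2} do the same
for the normalization $\sigma_n$. Both criteria are expressed through the numbers
$2^{j/2}v_{2^j}$, which control the relative change of the variance from one dyadic scale to
the next. The first requires them to be summable, and the second requires them to tend to
zero. Square summability of the variations lies strictly between the two.

Some questions are not settled here. Theorem~\ref{th:self} assumes that the variance grows at
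least linearly. We do not know whether, under \eqref{as:1}, this can be dropped for functions of
finitely many symbols which are not coboundaries. The example of Theorem~\ref{th:ex2} uses four
letters, and one may ask for a binary monotone one. Finally, we give no rate of convergence to
the Gaussian law.

\appendix

\section{A maximal inequality}

The following is the argument of Ottaviani and Hoffmann-J{\o}rgensen, with independence
replaced by bounds which are uniform in the past.

\begin{lemma}\label{lm:max}
Let $\lambda\ge0$ satisfy $\Prob_x(|S_k|>\lambda)\le1/4$ for all $x$ and all $k\le n$. Then,
with an absolute constant $C$,
\[
\sup_x\E_x\max_{k\le n}S_k^4\le C(\lambda+\|f\|_\infty)^4 .
\]
\end{lemma}

\begin{proof}
Let $\nu$ be the first integer time at which $|S_\nu|>2\lambda$. The Markov property gives
$\frac14\ge\Prob_x(|S_n|>\lambda)\ge\frac34\Prob_x(\nu\le n)$, so that $\Prob_x(\nu\le n)\le1/3$.
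Moreover $|S_\nu|\le\Lambda:=2\lambda+\|f\|_\infty$. Restarting at time $\nu$, we obtain by
induction $\Prob_x(\max_{k\le n}|S_k|>i\Lambda)\le3^{-i}$ for all integers $i\ge1$.
\end{proof}

\section{Classical results}

\emph{Kolmogorov's tightness criterion} \cite{KS}. Continuous processes $Y_n$ with $Y_n(0)=0$
are tight in $C[0,1]$ if $\E|Y_n(t)-Y_n(r)|^p\le C|t-r|^{1+\delta}$ for some $p,\delta>0$ and all
$n,r,t$.

\emph{L\'evy's characterization} \cite{KS}. If $Y$ is continuous, $Y(0)=0$, and both $Y(t)$ and
$Y(t)^2-s^2t$ are martingales, then $Y$ has the law of $sW$.

\emph{Harris' inequality} \cite{Harris,EPW}. Two bounded nondecreasing functions of finitely
many independent real random variables have nonnegative covariance.

\end{document}
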